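# A Short Proof of Straggler Optimality for Distributed Matrix Computations with Low-weight Encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coding protects a distributed matrix computation against slow workers, and encodings that combine few submatrices do so while keeping sparse inputs sparse. Das, Ramamoorthy, Love and Brinton showed that a cyclic encoding of this kind attains the optimal recovery threshold for matrix-matrix multiplication. Their proof verifies Hall's condition by sorting classes of workers and carrying out a long case analysis. In this work, we give a short, self-contained proof of their theorem. We place the workers and the unknowns on a cyclic grid and count the workers that involve a given set of unknowns. The count needs only one elementary fact about intervals on a cycle. The same argument covers more stragglers than the original theorem, and the resulting bound is exact for this encoding in a broad range of parameters.

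## I. Introduction

A large matrix product is often split among many worker nodes, and its completion is then delayed by the slowest of them, the stragglers. Coded computation avoids the wait by adding redundant tasks. For example, let $\mathbf A=[\mathbf A_0\ \mathbf A_1\ \mathbf A_2]$, and let four workers hold $\mathbf A_0+\mathbf A_1$, $\mathbf A_1+\mathbf A_2$, $\mathbf A_2+\mathbf A_0$ and $\mathbf A_0+2\mathbf A_1$. Each multiplies the transpose of its matrix by a vector $\mathbf x$. Any three results determine $\mathbf A^T\mathbf x$, although no worker combines more than two submatrices.

The smallest number of results that always suffices is called the recovery threshold. For the product $\mathbf A^T\mathbf B$, suppose that each worker stores fractions $1/k_A$ of $\mathbf A$ and $1/k_B$ of $\mathbf B$ and returns one block product. The best possible threshold is then $k_Ak_B$ [2]. The main theorem of Das, Ramamoorthy, Love and Brinton [1, Theorem 2] states that random combinations of a few cyclically consecutive submatrices attain it. The scheme is easy to describe, but the combinatorial lemma behind the theorem takes several pages to prove. We replace that lemma by a short count.

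Section II sets up the problem and reviews earlier work. Section III proves two standard facts and illustrates them on matrix-vector multiplication. Section IV proves the main theorem. Section V examines the tightness of our bound, and Section VI closes with a remaining question.

## II. Problem Formulation, Background and Summary of Contributions

### A. Problem Formulation

Let $\mathbf A\in\mathbb R^{t\times r}$ and $\mathbf B\in\mathbb R^{t\times w}$ be split into equal-sized block-columns $\mathbf A_u$, $u\in\mathbb Z_{k_A}$, and $\mathbf B_v$, $v\in\mathbb Z_{k_B}$. The central node needs the $k_Ak_B$ *unknowns* $\mathbf A_u^T\mathbf B_v$. It has $n=k_Ak_B+s$ workers $W_0,\dots,W_{n-1}$, where $s\ge0$.

Worker $W_i$ is associated with sets $T_i\subseteq\mathbb Z_{k_A}$ and $S_i\subseteq\mathbb Z_{k_B}$. Their sizes $\omega_A$ and $\omega_B$ are the *weights* of the encoding, with $1\le\omega_A\le k_A$ and $1\le\omega_B\le k_B$. The worker receives $\tilde{\mathbf A}_i=\sum_{u\in T_i}a_{i,u}\mathbf A_u$ and $\tilde{\mathbf B}_i=\sum_{v\in S_i}b_{i,v}\mathbf B_v$, and returns

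$$
\tilde{\mathbf A}_i^T\tilde{\mathbf B}_i=\sum_{(u,v)\in T_i\times S_i}a_{i,u}\,b_{i,v}\,\mathbf A_u^T\mathbf B_v. \tag{1}
$$

The coefficients $a_{i,u}$ and $b_{i,v}$ are drawn independently from a continuous distribution. Matrix-vector multiplication is the case $k_B=1$, $\mathbf B=\mathbf x$, except that every $b_{i,0}$ is fixed to $1$.

**Definition 1.** We identify the unknown $\mathbf A_u^T\mathbf B_v$ with the pair $(u,v)$. Worker $W_i$ *touches* a set $\mathcal Y$ of unknowns if $T_i\times S_i$ intersects $\mathcal Y$. The *decoding matrix* of a set of $k_Ak_B$ workers is the square coefficient matrix of their equations (1). The scheme is *resilient to any $s$ stragglers* if every decoding matrix is invertible, so that any $k_Ak_B$ results determine $\mathbf A^T\mathbf B$.

We write $[\omega]=\{0,1,\dots,\omega-1\}$ and $X\pm X'=\{x\pm x':x\in X,\ x'\in X'\}$.

### B. Background and Literature Review

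Polynomial codes [2] attain the optimal threshold with the dense weights $\omega_A=k_A$ and $\omega_B=k_B$. Encodings suited to sparse inputs appear in [1], [3], [4]. The later works [5], [6] prove a lower bound on the weight and design other job assignments to meet it. Three parts of the literature bear on our proof.

**The low-weight theorem.** The scheme of [1], recalled in Alg. 1 below, is shown there to be resilient to any $s$ stragglers when

$$
k_A\ge k_B,\quad s\le k_A,\quad \omega_A\omega_B>s,\quad \omega_A\ge\omega_B,\quad 1<\omega_A<k_A,\quad 1<\omega_B<k_B. \tag{2}
$$

The central step, [1, Lemma 1], is that any $m\le k_Ak_B$ workers involve at least $m$ unknowns. The workers are grouped into $k_A$ classes, the classes are sorted with a tie-breaking rule, and the surplus of unknowns in some classes is set against the deficit in others. This takes five claims and two cases, the second of which has seven subcases. We know of no other proof of the theorem.

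**Matchings and decodability.** The passage from Hall's theorem [7] to a nonzero determinant is standard, and we take this step as in [1]. Hall's condition can also be written from the side of the unknowns. The equivalence of the two forms is recorded by Dau, Song, Dong and Yuen [8, Lemma 4], and the second form is known as the MDS condition [9]. This is the form we use.

**Counting on cycles and grids.** Claim 1 below is a familiar fact about cyclic intervals, which [1] takes from [4, Appendix C]. Counting along rows and columns is also common in the study of graph products. In particular, the three terms of our bound are analogous to the I-sets and L-sets in Špacapan's description of minimum separating sets of strong products [10]. We use no result of that paper.

### C. Summary of Contributions

- We prove [1, Theorem 2] in full. The new step is Lemma 2, which needs no sorting of classes and no transfer of surplus between them. Hall's theorem is the only combinatorial result quoted without proof.

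- The proof uses only the following consequence of (2):
$$
s\le\min\{\,k_A(\omega_B-1),\ \ k_B(\omega_A-1),\ \ \omega_A\omega_B-1\,\}. \tag{3}
$$
In particular, $s$ may exceed $\max(k_A,k_B)$.

- We show that (3) is also necessary when $\omega_A\ge\omega_B$ and $\omega_B+\lceil s/k_A\rceil\le k_B$.

## III. Proposed Proof for Matrix-vector Multiplication

We begin with the two standard facts. Both are stated so that they also apply in Section IV.

**Lemma 1.** Suppose that every nonempty set $\mathcal Y$ of unknowns is touched by at least $|\mathcal Y|+s$ workers. Then, with probability one, the scheme is resilient to any $s$ stragglers.

*Proof.* Remove any $s$ workers. Every $\mathcal Y$ is still touched by at least $|\mathcal Y|$ workers. By Hall's theorem, the unknowns can be matched one-to-one with the $k_Ak_B$ remaining workers so that $W_i$ is matched to some $(u,v)\in T_i\times S_i$. For each such worker, set $a_{i,u}=b_{i,v}=1$ and set its other coefficients to zero. The decoding matrix becomes a permutation matrix, so its determinant is a nonzero polynomial in the coefficients.

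A nonzero polynomial in independent continuous random variables vanishes with probability zero. (Induct on the number of variables, using that a nonzero univariate polynomial has finitely many roots.) There are finitely many ways to remove $s$ workers, so the lemma follows. ∎

**Claim 1.** Let $X\subseteq\mathbb Z_k$ be nonempty and let $1\le\omega\le k$. Then $X-[\omega]$ either equals $\mathbb Z_k$ or has at least $\omega-1$ elements outside $X$.

*Proof.* Suppose that $z\notin X-[\omega]$, and let $d\ge0$ be the least integer with $z+d\in X$. Then $\omega\le d<k$. The $\omega-1$ distinct elements $z+d-j$, for $1\le j\le\omega-1$, lie in $X-[\omega]$. By the minimality of $d$, none lies in $X$. ∎

These facts give the matrix-vector result [1, Theorem 1] at once.

**Theorem 1.** For matrix-vector multiplication with $n=k_A+s$ workers, let $\omega_A=\min(s+1,k_A)$ and $T_i=i+[\omega_A]\subseteq\mathbb Z_{k_A}$. Then, with probability one, the scheme is resilient to any $s$ stragglers.

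*Proof.* Worker $W_i$ touches a nonempty set $\mathcal Y\subseteq\mathbb Z_{k_A}$ exactly when $i \bmod k_A$ lies in $\mathcal Y-[\omega_A]$. If this set is $\mathbb Z_{k_A}$, then all $n\ge|\mathcal Y|+s$ workers touch $\mathcal Y$. Otherwise $\omega_A=s+1$, and the set has at least $|\mathcal Y|+s$ elements by Claim 1. Now apply Lemma 1. ∎

## IV. Proposed Proof for Matrix-matrix Multiplication

### A. Homogeneous System

We first recall the job assignment.

> **Algorithm 1: The cyclic low-weight scheme of [1, Alg. 2]**
>
> For $i=0,1,\dots,n-1$:
> 1. Set $u_i=i \bmod k_A$ and $v_i=\lfloor i/k_A\rfloor \bmod k_B$.
> 2. Set $T_i=u_i+[\omega_A]\subseteq\mathbb Z_{k_A}$ and $S_i=v_i+[\omega_B]\subseteq\mathbb Z_{k_B}$.
> 3. Send $\tilde{\mathbf A}_i$ and $\tilde{\mathbf B}_i$ to $W_i$, which returns (1).

*1) Grid Structure of the Job Assignment:* View the unknowns as the cells of the grid $\mathbb Z_{k_A}\times\mathbb Z_{k_B}$, where $(u,v)$ lies in *column* $u$ and *row* $v$. Place $W_i$ in the cell $(u_i,v_i)$. The first $k_Ak_B$ workers occupy every cell exactly once. We call the other $s$ workers *spares*. Their indices are consecutive, so each column holds at most $\lceil s/k_A\rceil$ spares.

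Define the horizontal and vertical segments

$$
H=[\omega_A]\times\{0\},\qquad V=\{0\}\times[\omega_B].
$$

A worker in cell $c$ involves the rectangle of unknowns $c+H+V$. It therefore touches $\mathcal Y$ exactly when $c\in\mathcal Y-H-V$. Subtracting $H$ from a set acts on each row separately, and subtracting $V$ acts on each column separately. Each acts there by the operation of Claim 1.

**Example 1.** For $k_A=6$, $k_B=4$ and $s=3$, the running example of [1], the workers are placed as follows. The spares are $W_{24}$, $W_{25}$ and $W_{26}$.

| | $u=0$ | $u=1$ | $u=2$ | $u=3$ | $u=4$ | $u=5$ |
|---|---|---|---|---|---|---|
| $v=0$ | $W_0,W_{24}$ | $W_1,W_{25}$ | $W_2,W_{26}$ | $W_3$ | $W_4$ | $W_5$ |
| $v=1$ | $W_6$ | $W_7$ | $W_8$ | $W_9$ | $W_{10}$ | $W_{11}$ |
| $v=2$ | $W_{12}$ | $W_{13}$ | $W_{14}$ | $W_{15}$ | $W_{16}$ | $W_{17}$ |
| $v=3$ | $W_{18}$ | $W_{19}$ | $W_{20}$ | $W_{21}$ | $W_{22}$ | $W_{23}$ |

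*2) Counting the Workers:* We now verify the hypothesis of Lemma 1.

**Lemma 2.** If the jobs are assigned by Alg. 1 and (3) holds, then every nonempty set $\mathcal Y$ of unknowns is touched by at least $|\mathcal Y|+s$ workers.

*Proof.* Let $\mathcal N=\mathcal Y-H-V$, which contains $\mathcal Y$. The workers touching $\mathcal Y$ are those placed in $\mathcal N$, and each cell holds exactly one worker that is not a spare. So we must show that

$$
|\mathcal N\setminus\mathcal Y|+\#\{\text{spares placed in }\mathcal N\}\ \ge\ s. \tag{4}
$$

*Case 1: $\mathcal N$ meets every column.* Since $\mathcal N=(\mathcal Y-H)-V$, the set $\mathcal Y-H$ also meets every column. By Claim 1, each column either lies entirely in $\mathcal N$, or contains at least $\omega_B-1$ cells of $\mathcal N$ outside $\mathcal Y-H$, and hence outside $\mathcal Y$. By (3), a column holds at most $\lceil s/k_A\rceil\le\omega_B-1$ spares. So in either event, the column contributes at least its own number of spares to the left side of (4). Summing over the columns gives (4).

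*Case 2: $\mathcal N$ misses some column.* Let $\mathcal M=\mathcal Y-V$, so that $\mathcal Y\subseteq\mathcal M\subseteq\mathcal N=\mathcal M-H$. Let $\ell$ be the number of rows that $\mathcal M$ meets, and note that $\ell\ge\omega_B$. No row lies entirely in $\mathcal N$, so Claim 1, applied in these $\ell$ rows, gives

$$
|\mathcal N\setminus\mathcal M|\ge\ell(\omega_A-1).
$$

If $\ell=k_B$, this is at least $s$ by (3). Otherwise no column lies entirely in $\mathcal M$, and Claim 1, applied in any column that meets $\mathcal Y$, gives $|\mathcal M\setminus\mathcal Y|\ge\omega_B-1$. Then

$$
|\mathcal N\setminus\mathcal Y|\ \ge\ \omega_B(\omega_A-1)+(\omega_B-1)\ =\ \omega_A\omega_B-1\ \ge\ s,
$$

again by (3). ∎

**Theorem 2.** Let the jobs be assigned to $n=k_Ak_B+s$ workers by Alg. 1. If (3) holds, then, with probability one, the scheme is resilient to any $s$ stragglers. In particular, this is so under the hypotheses (2) of [1, Theorem 2].

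*Proof.* The first statement follows from Lemmas 1 and 2. For the second, assume (2). Then $s\le\omega_A\omega_B-1$ and $s\le k_A\le k_A(\omega_B-1)$. Moreover, $\omega_A\ge\omega_B$ and $\omega_B<k_B$ give

$$
\omega_A\omega_B-1\ \le\ (\omega_B+1)(\omega_A-1)\ \le\ k_B(\omega_A-1). \tag{5}
$$

Thus (3) holds. ∎

**Remark 1.** Our columns are the worker classes of [1], and the simplification comes from the direction of the count. In [1], a class may supply $k_B+1$ workers but only $k_B$ new unknowns, and other classes must make up the difference. When we start from the unknowns, Claim 1 fails to supply new cells in Case 1 only if the whole column lies in $\mathcal N$. All spares of that column are then counted in our favor, so no deficit arises.

### B. Extension to Heterogeneous System

In the heterogeneous model of [1], node $j$ has an integer capacity $c_j\ge1$ and takes the jobs of $c_j$ workers of the weakest type. The guarantee for that model carries over to the range (3).

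**Corollary 1.** Suppose that $\sum_jc_j=k_Ak_B+s$ and that (3) holds. Divide the jobs of Alg. 1 among the nodes, with $c_j$ jobs going to node $j$. Then, with probability one, any $k_Ak_B$ completed jobs determine $\mathbf A^T\mathbf B$, including jobs from nodes that finish only part of their work.

*Proof.* Apply Theorem 2, regarding each job as a worker. ∎

## V. Properties of Our Proposed Bound

The three terms of (3) are the values of $|\mathcal N\setminus\mathcal Y|$ when $\mathcal Y$ is a row, a column and a single cell, respectively. This yields a converse when enough rows are free of spares. The converse is not needed for Theorem 2.

**Theorem 3.** Assume that $\omega_A\ge\omega_B$ and $\omega_B+\lceil s/k_A\rceil\le k_B$. If (3) fails, then Alg. 1 has a singular decoding matrix for every choice of coefficients.

*Proof.* Since (3) fails, $s\ge1$. Hence $\omega_B<k_B$, and (5) holds. It follows that $s>\omega_A\omega_B-1$ or $s>k_A(\omega_B-1)$. Let $\mathcal Y$ be one cell of row $k_B-1$ in the first case, and that whole row in the second. Then $\mathcal N=\mathcal Y-H-V$ has fewer than $|\mathcal Y|+s$ cells, all in the last $\omega_B$ rows. The spares lie in the first $\lceil s/k_A\rceil$ rows, so none is placed in $\mathcal N$.

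Thus fewer than $|\mathcal Y|+s$ workers touch $\mathcal Y$. Choose $s$ stragglers that include as many of these workers as possible. The unknowns in $\mathcal Y$ then appear in fewer than $|\mathcal Y|$ of the remaining equations, so the decoding matrix is singular. ∎

**Example 2.** Let $k_A=k_B=6$ and $\omega_A=\omega_B=3$. The hypotheses (2) allow $s\le6$. Theorem 2 allows $s\le8$, and Theorem 3 shows that the scheme fails for $s=9$.

## VI. Conclusion

We have shown that the straggler optimality of the low-weight scheme of [1] follows from Hall's theorem and one fact about cyclic intervals, applied along the rows and columns of a grid. The proof covers the whole parameter range of the original theorem and extends it to (3). Outside the range of Theorem 3, the spares may add to the count for the extremal sets above, and we have not determined the exact number of stragglers that the scheme tolerates there.
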